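\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ZPP}{\mathrm{ZPP}}

\title{Hardness of Minimisation for Multiplicity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a small multiplicity automaton that agrees with a finite sample of weight-labelled words. We prove that, over every field of characteristic zero, it is NP-hard under randomised reductions to distinguish samples that are consistent with a two-state automaton from samples that require more than $N^{1/25}$ states, where $N$ is the size of the sample. Thus, unless $\NP=\ZPP$, the minimum cannot be approximated in polynomial time within any function of the optimum. Over a binary alphabet it cannot be approximated within any polynomial of the optimum, which is the analogue for multiplicity automata of the theorem of Pitt and Warmuth. We also answer two questions of Kiefer, Maru\v{s}i\'{c} and Worrell. The minimal consistency problem for tree automata over the reals is in PSPACE even when the alphabet rank is unbounded. Minimising the number of transitions of an automaton over the rationals is interreducible with Hilbert's tenth problem over the rationals, and hence, by the recently announced solution of that problem, undecidable.
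\end{abstract}

\section{Introduction}

Finding a small automaton that explains given data is a basic task in computational learning. This paper concerns that task for multiplicity automata, that is, finite automata with weights in a field. These were introduced over words by Sch\"utzenberger~\cite{Sch61} and over trees by Berstel and Reutenauer~\cite{BR82}.

When the whole behaviour of a multiplicity automaton is available, a minimal automaton can be found by linear algebra. Word automata can be minimised in NC~\cite{KMW17}, and they can be learned in polynomial time from membership and equivalence queries~\cite{BBBKV00}. A finite sample, however, reveals only some entries of the Hankel matrix, and the others have to be chosen so as to keep the rank low. This view underlies learning methods based on matrix completion~\cite{BM12}.

Kiefer, Maru\v{s}i\'{c} and Worrell~\cite{KMW17} showed that the resulting \emph{minimal consistency problem} over~$\Q$ is interreducible with Hilbert's tenth problem over~$\Q$, which a recent preprint~\cite{OpenAI26} proves undecidable. Their reduction separates three states from four. It leaves open the question that matters most for learning: if some very small automaton is consistent with the sample, can one efficiently find a consistent automaton of moderate size?

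Our main result, Theorem~\ref{thm:main}, gives a negative answer. It is NP-hard, under randomised reductions with one-sided error, to distinguish the following two cases for a sample of size~$N$:
\begin{itemize}
\item the sample is consistent with a two-state automaton over~$\Q$;
\item every consistent automaton, over every field of characteristic zero, has more than $N^{1/25}$ states.
\end{itemize}
Pitt and Warmuth~\cite{PW93} proved that the smallest consistent deterministic finite automaton cannot be approximated within any polynomial of the optimum. Their theorem does not transfer to multiplicity automata, which can be far smaller than deterministic ones. We obtain the corresponding statement over a binary alphabet. Over unrestricted alphabets we exclude every function of the optimum. To our knowledge, no polynomial inapproximability bound for multiplicity automata was previously known under a worst-case assumption.

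The reduction has three ingredients. First, we associate with a Boolean formula an exponentially large system of \emph{linear} equations. If the formula is satisfiable, the system has a solution that is computed by a two-state automaton. Otherwise every assignment fails a random test with noticeable probability. Second, we show how to read an assignment off an arbitrary automaton of dimension~$k$, by differentiating its output with respect to the number of repetitions of a subword. This derivative depends on the context of the subword, which an automaton could exploit. A linear-algebraic averaging argument confines the dependence to a single vector of $k$ numbers. Third, a dimension argument shows that polynomially many random tests defeat all automata of dimension~$k$ at once. The proof does not use the PCP theorem.

We then address two questions from the conclusion of~\cite{KMW17}. For tree automata, the obvious reduction of minimal consistency to the existential theory of the field is exponential in the alphabet rank. We give a polynomial one (Theorem~\ref{thm:trees}). Lastly, we consider minimising the number of transitions of a given automaton. Over~$\Q$ this problem turns out to be interreducible with Hilbert's tenth problem over~$\Q$ (Theorem~\ref{thm:transitions}), although minimising the number of states is in NC.

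\medskip\noindent\textbf{Further Related Work.}
Exact minimal consistency for deterministic finite automata is NP-hard by results of Gold~\cite{Gold78} and Angluin~\cite{Ang78}; see~\cite{DYS26} for a recent refinement. Chalermsook, Laekhanukit and Nanongkai~\cite{CLN14} strengthened the theorem of Pitt and Warmuth to a nearly linear gap. The lower bounds of Kearns and Valiant~\cite{KV94} do not depend on how hypotheses are represented, so they also apply to multiplicity automata, but they rest on cryptographic assumptions. Samples of words of length two correspond to low-rank matrix completion. That problem is NP-hard for rank three~\cite{Pee96}, and Hardt \emph{et al.}~\cite{HMRW14} obtain constant gaps for completions with bounded entries, assuming hardness of approximate graph colouring.

Several of our tools are borrowed. The multilinearity test is due to Babai, Fortnow and Lund~\cite{BFL91}, and our analysis of it follows Feige \emph{et al.}~\cite{FGLSS96}. Hiding a query among many random ones is an idea of Feige and Kilian~\cite{FK00}. The passage from one automaton to all automata is in the spirit of Heintz and Schnorr~\cite{HS80}. Hardness results for bilinear equations and tensor rank, related in spirit to Theorem~\ref{thm:transitions}, appear in~\cite{HL13,Shi16}.

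\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$, $\Qbar$ for the field of algebraic numbers, and $\langle X\rangle$ for the linear span of a set of vectors~$X$. For a tuple~$z$, we denote by $z[i:=c]$ the tuple obtained by replacing its $i$th entry by~$c$. The empty word and the empty tuple are both written~$\varepsilon$.

\subsection{Multiplicity Word Automata}

Let $\F$ be a field. An \emph{$\F$-multiplicity word automaton} ($\F$-MWA) is a tuple $\A=(k,\Sigma,\mu,\alpha,\gamma)$. Here $k$ is the \emph{dimension}, or number of states, $\Sigma$ is a finite alphabet, $\mu:\Sigma\to\F^{k\times k}$, $\alpha\in\F^{1\times k}$ and $\gamma\in\F^{k\times 1}$. We extend $\mu$ to a monoid morphism on~$\Sigma^*$ and put $\|\A\|(w):=\alpha\,\mu(w)\,\gamma$. Two automata are \emph{equivalent} if they compute the same function. A \emph{transition} is a nonzero entry of one of the matrices $\mu(\sigma)$, $\sigma\in\Sigma$.

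A \emph{sample} is a finite set $S\subseteq\Sigma^*\times\Q$. Its \emph{size} $|S|$ is the length of its binary encoding, with all words written out in full. An automaton~$\A$ over a field~$\F$ of characteristic zero is \emph{consistent} with~$S$ if $\|\A\|(w)=\rho$ for all $(w,\rho)\in S$. We write $\opt_\F(S)$ for the least dimension of a consistent $\F$-MWA. It is finite provided that no word has two different labels.

\subsection{Multiplicity Tree Automata}

An \emph{$\F$-multiplicity tree automaton} ($\F$-MTA) of dimension~$k$ over a ranked alphabet consists of a matrix $\mu(\sigma)\in\F^{k^r\times k}$ for each symbol~$\sigma$ of rank~$r$, and a vector $\gamma\in\F^{k\times1}$. We extend $\mu$ to trees by
\[
\mu(\sigma(t_1,\dots,t_r)):=\bigl(\mu(t_1)\otimes\dots\otimes\mu(t_r)\bigr)\,\mu(\sigma),
\]
where $\otimes$ is the Kronecker product. The weight of a tree~$t$ is $\mu(t)\gamma$. Samples and consistency are defined as for words. Words are unary trees, so all our lower bounds hold for tree automata too.

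\subsection{Standard Facts}

We use the following results.
\begin{enumerate}
\item[(F1)] If $P$ is a nonzero polynomial of degree at most~$n$ over a field, and its arguments are drawn independently and uniformly from a set of $q$ field elements, then $P$ vanishes with probability at most $n/q$~\cite{Schwartz80,Zip79}.
\item[(F2)] If $g$ is a real function of finitely many independent random variables with finite ranges, then $\mathrm{Var}(g)\le\sum_i\E[\mathrm{Var}_i(g)]$. Here $\mathrm{Var}_i$ is the variance over the $i$th variable with the others fixed. This is the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13}.
\item[(F3)] The sequences $(t^j\lambda^t)_{t\ge0}$, for $j\ge0$ and $\lambda\in\Qbar\setminus\{0\}$, are linearly independent over~$\Qbar$.
\item[(F4)] A subset of $\Qbar^{\,p}$ defined by any number of polynomial equations of degree at most $\Delta\ge1$ has at most $\Delta^p$ irreducible components. This is a form of B\'ezout's inequality~\cite{Hei83}.
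\end{enumerate}

\section{Fundamentals of the Reduction}\label{sec:fund}

This section develops the tools for the main theorem. The first two subsections translate satisfiability into linear equations. The other two will let us extract solutions of linear equations from an automaton. All unknowns and matrices in this section take values in~$\Qbar$.

Fix a 3-CNF formula~$\varphi$ with $n$ variables, in which each clause contains three distinct variables. We use $\pm1$ as truth values. Put
\[
q:=4n \qquad\text{and}\qquad I:=\{2,3,\dots,q+1\}.
\]

\subsection{Multilinear Functions}

A \emph{line in direction~$i$} is a set of the form $\{z[i:=c]:c\in I\}$. For a function $f:I^j\to\Qbar$, let $E_i(f)$ be the fraction of lines in direction~$i$ on which $f$ is not an affine function of the $i$th coordinate, and let $E(f):=\sum_{i=1}^jE_i(f)$. The \emph{distance} between two functions on~$I^j$ is the fraction of points at which they differ. The next lemma is a version of the multilinearity test of~\cite{BFL91,FGLSS96}. We include a proof for completeness.

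\begin{lemma}\label{lem:multilinear}
If $f:I^n\to\Qbar$ satisfies $E(f)<1/8$, then $f$ is at distance at most $E(f)$ from a multilinear polynomial.
\end{lemma}

\begin{proof}
Let $j\le n$, and suppose that $f:I^j\to\Qbar$ is at distance $\beta\le1/2$ from a multilinear polynomial~$P$. We first show that
\begin{equation}\label{eq:boot}
\beta\le E(f).
\end{equation}
For a line~$\ell$, let $\beta_\ell$ be the fraction of its points at which $f\ne P$. If $f$ is affine on~$\ell$, then $f$ and $P$ agree either on all of~$\ell$ or in at most one point, so $\beta_\ell(1-\beta_\ell)\le\beta_\ell/q$. On any other line, $\beta_\ell(1-\beta_\ell)\le1/4$. Applying (F2) to the indicator function of $f\neq P$ gives
\[
\frac\beta2\ \le\ \beta(1-\beta)\ \le\ \frac{j\beta}{q}+\frac{E(f)}4\ \le\ \frac\beta4+\frac{E(f)}4,
\]
which proves~\eqref{eq:boot}.

Put $\vartheta_j:=\frac16(1-1/q)^j$. We prove by induction on $j\le n$ that every $f:I^j\to\Qbar$ with $E(f)<\vartheta_j$ is at distance at most $E(f)$ from a multilinear polynomial. This suffices, since $\vartheta_n\ge1/8$. The case $j=0$ is trivial.

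For $j\ge1$, let $f_c$ be the function obtained by fixing the last argument of~$f$ to $c\in I$. The average of $E(f_c)$ over $c$ is at most $E(f)<(1-1/q)\vartheta_{j-1}$. Hence $E(f_c)<\vartheta_{j-1}$ for at least two values $c_1,c_2$. By the induction hypothesis, $f_{c_1}$ and $f_{c_2}$ are within distance $1/6$ of multilinear polynomials $P_1$ and~$P_2$. Let $P$ be the multilinear polynomial that restricts to $P_1$ at~$c_1$ and to $P_2$ at~$c_2$. Then $f=P$ on every line in direction~$j$ on which $f$ is affine and agrees with~$P$ at $c_1$ and~$c_2$. So the distance from $f$ to~$P$ is at most $E_j(f)+1/3\le1/2$, and \eqref{eq:boot} completes the induction.
\end{proof}

\subsection{A Linear Test for Satisfiability}

Our set of \emph{unknowns} is $V:=I^0\cup I^1\cup\dots\cup I^n$, and an \emph{assignment} is a function $x:V\to\Qbar$. A truth assignment $a\in\{\pm1\}^n$ induces the assignment
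\[
x_a(z_1,\dots,z_j):=\prod_{i=1}^j(1+a_iz_i).
\]
None of the factors is zero, as $\pm1\notin I$.

For $c\in I$, let $c^+$ be the cyclic successor of~$c$ in~$I$. For every $z\in I^n$, the \emph{test} $\tau(z)$ consists of the following linear equations.
\begin{enumerate}
\item[(T1)] For all $i\in[n]$ and $2\le c\le q-1$:
\[
x(z[i:=c])-2\,x(z[i:=c+1])+x(z[i:=c+2])=0.
\]
\item[(T2)] For every clause, say on the variables $i_1,i_2,i_3$ and falsified by the values $b_1,b_2,b_3$:
\[
\sum_{c_1,c_2,c_3}\omega_1(c_1)\,\omega_2(c_2)\,\omega_3(c_3)\;x(z[i_1:=c_1][i_2:=c_2][i_3:=c_3])=0.
\]
Here $c_l$ ranges over $\{z_{i_l},z_{i_l}^+\}$, and $\omega_l(z_{i_l}):=z_{i_l}^+-b_l$ and $\omega_l(z_{i_l}^+):=b_l-z_{i_l}$.
\item[(T3)] The equation $x(\varepsilon)=1$ and, for all $j\in[n]$ and $2\le c\le q$:
\[
x(z_{<j})-(c+1)\,x(z_{<j},c)+c\,x(z_{<j},c+1)=0,
\]
where $z_{<j}:=(z_1,\dots,z_{j-1})$.
\end{enumerate}
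An assignment \emph{passes} a test if it satisfies all of its equations. A \emph{random test} is $\tau(z)$ for uniformly random $z\in I^n$. Each equation involves at most eight unknowns, and its coefficients are integers of absolute value at most $H:=(q+2)^3$. Put $\eta:=1/(20n)$.

\begin{proposition}\label{prop:test}
The following hold.
\begin{enumerate}
\item[(a)] If $a$ satisfies~$\varphi$, then $x_a$ passes every test.
\item[(b)] If $\varphi$ is unsatisfiable, then every assignment fails a random test with probability at least~$\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every affine function~$g$ satisfies $(c^+-b)g(c)+(b-c)g(c^+)=(c^+-c)g(b)$. Hence, if $x$ agrees with a multilinear polynomial~$P$ at the eight points occurring in an equation~(T2), then that equation is equivalent to
\begin{equation}\label{eq:clause}
P(z[i_1:=b_1][i_2:=b_2][i_3:=b_3])=0.
\end{equation}

We start with~(a). On $I^n$ the assignment $x_a$ is the multilinear polynomial $\prod_i(1+a_iz_i)$, so (T1) holds. For every clause we have $a_{i_l}=-b_l$ for some~$l$, which gives~\eqref{eq:clause} and hence~(T2). Finally, (T3) follows from the identity $1-(c+1)(1+a_jc)+c(1+a_j(c+1))=0$.

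For~(b), suppose that $x$ fails a random test with probability less than~$\eta$. By~(T1), the restriction of~$x$ to~$I^n$ has $E(x)<n\eta=1/20$. By Lemma~\ref{lem:multilinear} it is within distance $1/20$ of a multilinear polynomial~$P$.

Fix a clause. Each of the eight points in its equation~(T2) is uniformly distributed on~$I^n$. So \eqref{eq:clause} holds with probability at least $1-8/20-\eta>1/4=n/q$, and by~(F1) it holds identically in~$z$. As $\varphi$ is unsatisfiable, every point of $\{\pm1\}^n$ falsifies some clause. Thus $P$ vanishes on $\{\pm1\}^n$, and so $P=0$. It follows that, with probability at least $9/10$, the assignment $x$ passes $\tau(z)$ and $x(z)=0$.

Whenever this happens there is a least $j$ with $x(z_1,\dots,z_j)=0$, and $j\ge1$ since $x(\varepsilon)=1$. For this~$j$ we have $x(z_{<j})\ne0$, and the equations~(T3) with index~$j$ hold. These two conditions depend only on~$z_{<j}$. The equations say that $(x(z_{<j},c)-x(z_{<j}))/c$ does not depend on $c\in I$. Together with $x(z_{<j})\neq0$, this implies that $x(z_{<j},c)=0$ for at most one $c\in I$. Summing over~$j$, the event has probability at most $n/q=1/4$, a contradiction.
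\end{proof}

Let $v$ be a bound, polynomial in~$|\varphi|$, on the number of unknowns in a test. Let $\nu$ be the distribution on~$V$ obtained by drawing a random test and then one of its unknowns uniformly. For every $X\subseteq V$ we have
\begin{equation}\label{eq:nu}
\Pr[\text{a random test contains an unknown from }X]\ \le\ v\cdot\nu(X).
\end{equation}

\subsection{Differentiating Matrix Powers}

By the Jordan decomposition, every invertible matrix~$G$ over~$\Qbar$ has a nilpotent matrix $N(G)$ such that
\begin{equation}\label{eq:jordan}
G^e=\sum_\lambda\lambda^e\,\Pi_\lambda\exp(eN(G))\qquad\text{for all }e\in\Z.
\end{equation}
Here $\lambda$ ranges over the eigenvalues of~$G$, and the $\Pi_\lambda$ are the projections onto the generalised eigenspaces. They sum to the identity. The matrix $N(G)$ is the logarithm of the unipotent part of~$G$. The following lemma shows that it behaves like the derivative of $G^e$ at $e=0$.

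\begin{lemma}\label{lem:derivative}
Let $G_1,\dots,G_p$ be invertible $k\times k$ matrices, let $B_1,\dots,B_p$ be arbitrary $k\times k$ matrices, let $\alpha$ be a row vector and $\gamma$ a column vector. Let $d\in\Z^p$ have at most eight nonzero entries, and let $\rho\in\Q$. Suppose that
\begin{equation}\label{eq:line}
\alpha\,G_1^{td_1}B_1\cdots G_p^{td_p}B_p\,\gamma=\rho t
\end{equation}
for $t=0,1,\dots,k^8+1$. Then
\[
\sum_{i=1}^pd_i\cdot\alpha\,B_1\cdots B_{i-1}\,N(G_i)\,B_i\cdots B_p\,\gamma=\rho.
\]
\end{lemma}

\begin{proof}
The left-hand side of~\eqref{eq:line} is a fixed linear combination of the entries of the $t$th power of $\bigotimes_{i:d_i\ne0}G_i^{d_i}$. This matrix has order at most~$k^8$. By the Cayley--Hamilton theorem, the difference of the two sides of~\eqref{eq:line} satisfies a monic linear recurrence of order at most $k^8+2$. Hence \eqref{eq:line} holds for all $t\ge0$.

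Substitute~\eqref{eq:jordan} for each power, and collect the terms according to the value $\kappa=\prod_i\lambda_i^{d_i}$. The left-hand side becomes $\sum_\kappa\kappa^tf_\kappa(t)$ for certain polynomials~$f_\kappa$. As the projections of each $G_i$ sum to the identity, we have
\[
\sum_\kappa f_\kappa(t)=\alpha\,\exp(td_1N(G_1))B_1\cdots\exp(td_pN(G_p))B_p\,\gamma.
\]
By~(F3), $f_1(t)=\rho t$ and all other $f_\kappa$ vanish. So the displayed polynomial equals~$\rho t$. Comparing the coefficients of~$t$ proves the lemma.
\end{proof}

\subsection{Spans of Random Vectors}

Consider a vector in~$\Qbar^{\,k}$ that depends on many more than~$k$ independent inputs. It may well determine all of these inputs. Nevertheless, prescribing one input at a random position hardly restricts its linear span.

\begin{lemma}\label{lem:span}
Let $\psi:V^s\to\Qbar^{\,k}$ be any function. Draw $u\in V$ and all entries of $U^0,U^1,\dots,U^m\in V^s$ from~$\nu$, and draw $j\in[s]$ uniformly, all independently. Then
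\[
\Pr\Bigl[\psi(U^0)\notin\bigl\langle\psi(U^i[j:=u]):i\in[m]\bigr\rangle\Bigr]\ \le\ \frac ks+\frac{sk}{m+1}.
\]
\end{lemma}

\begin{proof}
Write $U^0=(u_1,\dots,u_s)$. For $l\in[s]$ and $u'\in V$, put
\[
L_l(u'):=\bigl\langle\psi(U^i[l:=u']):i\in[m]\bigr\rangle.
\]
Conditioned on~$u_l$, the tuples $U^0,U^1[l:=u_l],\dots,U^m[l:=u_l]$ are independent and identically distributed. Among any $m+1$ vectors in~$\Qbar^{\,k}$, at most~$k$ lie outside the span of the others. By symmetry, $\psi(U^0)\notin L_l(u_l)$ therefore has probability at most $k/(m+1)$.

Define $M_0:=\Qbar^{\,k}$ and $M_l:=M_{l-1}\cap L_l(u_l)$. By the union bound,
\begin{equation}\label{eq:span1}
\Pr[\psi(U^0)\notin M_s]\le\frac{sk}{m+1}.
\end{equation}
The chain $M_0\supseteq\dots\supseteq M_s$ has at most $k$ strict steps, so $\Pr[M_{j-1}\not\subseteq L_j(u_j)]\le k/s$. Given $j$ and $U^1,\dots,U^m$, the space $M_{j-1}$ depends only on $u_1,\dots,u_{j-1}$. We may therefore replace $u_j$ by the independent copy~$u$:
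\begin{equation}\label{eq:span2}
\Pr[M_{j-1}\not\subseteq L_j(u)]\le\frac ks.
\end{equation}
Outside the events in \eqref{eq:span1} and~\eqref{eq:span2} we have $\psi(U^0)\in M_s\subseteq M_{j-1}\subseteq L_j(u)$.
\end{proof}

\section{Minimal Consistent Word Automaton}\label{sec:words}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
There is a randomised algorithm that, given a 3-CNF formula~$\varphi$ and an integer $k\ge2$, runs in time polynomial in $|\varphi|$ and~$k$ and outputs a sample~$S$ with the following properties. Its alphabet has $O(|\varphi|^2)$ letters, its size is at most $|\varphi|^{O(1)}k^{24}\log k$, and:
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then $S$ is always consistent with a $\Q$-MWA of dimension~$2$.
\item[(b)] If $\varphi$ is unsatisfiable, then with probability at least $3/4$ we have $\opt_\F(S)>k$ for every field~$\F$ of characteristic zero.
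\end{enumerate}
\end{theorem}

We describe the sample first, and then treat (a) and~(b) in turn. We keep the notation of Section~\ref{sec:fund}.

\subsection{The Sample}

The alphabet is
\[
\Sigma:=\{\oplus,\ominus\}\cup\{\sigma_{i,c},\,\bar\sigma_{i,c}:i\in[n],\ c\in I\}.
\]
With an unknown $u=(z_1,\dots,z_j)\in V$ we associate two words:
\begin{align*}
\mathit{add}(u)&:=\bar\sigma_{1,z_1}\cdots\bar\sigma_{j,z_j}\ \oplus\ \sigma_{1,z_1}\cdots\sigma_{j,z_j},\\
\mathit{sub}(u)&:=\bar\sigma_{1,z_1}\cdots\bar\sigma_{j,z_j}\ \ominus\ \sigma_{1,z_1}\cdots\sigma_{j,z_j}.
\end{align*}
Put $T:=k^8+1$ and $K:=k+HT$. For a sequence $U=(u_1,\dots,u_p)$ of unknowns and a vector $e\in\Z^p$ with all $|e_i|\le HT$, define the word
\[
w(U,e):=\mathit{add}(u_1)^{K+e_1}\,\mathit{sub}(u_1)^K\ \cdots\ \mathit{add}(u_p)^{K+e_p}\,\mathit{sub}(u_p)^K.
\]
All exponents in this word are at least~$k$. Let $d\in\Z^p$ have at most eight nonzero entries, each of absolute value at most~$H$, and let $\rho\in\{0,1\}$. The \emph{probe on~$U$ with direction~$d$ and slope~$\rho$} is the sample
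\[
\bigl\{\,(w(U,td),\ \rho t):t=0,1,\dots,T\,\bigr\}.
\]

Next we group probes into batches. Put
\[
\theta:=\frac\eta{8v},\qquad s:=\Bigl\lceil\frac{2k}\theta\Bigr\rceil,\qquad m:=\Bigl\lceil\frac{2sk}\theta\Bigr\rceil,\qquad r:=\Bigl\lceil\frac{8(k+1)}\eta\Bigr\rceil.
\]
A \emph{random batch} is generated as follows. Draw $U^0,\dots,U^m\in V^s$ and $j\in[s]$ as in Lemma~\ref{lem:span}. Independently of these and of each other, draw random tests $\tau_1,\dots,\tau_r$. Let $W$ be a sequence that lists each unknown occurring in these tests exactly once. The batch is the union of the following probes, where juxtaposition denotes concatenation of sequences.
\begin{enumerate}
\item[(B1)] For each equation $\sum_ud_u\,x(u)=\rho$ of each of the $r$ tests, take the probe on~$WU^0$ with slope~$\rho$ whose direction is $d_u$ at the position of~$u$ in~$W$, and zero elsewhere.
\item[(B2)] For each $u$ in~$W$ and each $i\in[m]$, take the probe on $W\,U^i[j:=u]$ with slope~$0$ whose direction is $+1$ at the position of~$u$ in~$W$, is $-1$ at the $j$th position of $U^i[j:=u]$, and is zero elsewhere.
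\end{enumerate}

Let $\Delta:=3K(2n+1)(rv+s)+2$, so that every word in a batch has length at most $\Delta-2$. Let
\[
p_0:=|\Sigma|k^2+2k\qquad\text{and}\qquad h:=\bigl\lceil p_0\log_2\Delta+\log_2(4(p_0+1))\bigr\rceil.
\]
The sample~$S$ is the union of $(p_0+1)h$ independent random batches.

We count its size up to factors polynomial in~$|\varphi|$. A word has length $O(k^9)$, a probe has $O(k^8)$ words, a batch has $O(k^3)$ probes, and there are $O(k^4\log k)$ batches. This gives the stated bounds on size and running time.

\subsection{Satisfiable Formulas}\label{sub:sat}

Let $a\in\{\pm1\}^n$ satisfy~$\varphi$. Define $\A_a=(2,\Sigma,\mu,\alpha,\gamma)$ by $\alpha:=(1,0)$, $\gamma:=(0,1)^\top$ and
\[
\mu(\oplus):=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\mu(\sigma_{i,c}):=\begin{pmatrix}1&0\\0&1+a_ic\end{pmatrix},
\]
together with $\mu(\ominus):=\mu(\oplus)^{-1}$ and $\mu(\bar\sigma_{i,c}):=\mu(\sigma_{i,c})^{-1}$.

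On a vector $(1,y)$, the word $\mathit{add}(u)$ divides $y$ by $x_a(u)$, adds~$1$, and multiplies the result by~$x_a(u)$. Its net effect is to add $x_a(u)$ to~$y$. Likewise $\mathit{sub}(u)$ subtracts~$x_a(u)$. Hence
\[
\|\A_a\|(w(U,e))=\sum_ie_i\,x_a(u_i).
\]
So $\A_a$ is consistent with the probes~(B2), and by Proposition~\ref{prop:test}(a) also with the probes~(B1). This proves Theorem~\ref{thm:main}(a).

\subsection{Unsatisfiable Formulas}

Now assume that $\varphi$ is unsatisfiable. We first consider a single automaton, fixed before the batch is drawn.

\begin{proposition}\label{prop:one}
Every $\Qbar$-MWA of dimension~$k$ is consistent with a random batch with probability at most~$1/2$.
\end{proposition}

\begin{proof}
Let $\A=(k,\Sigma,\mu,\alpha,\gamma)$. The proof has three steps.

\medskip\noindent\emph{Step 1: probes yield linear equations.}
For $u\in V$, the matrix $\mu(\mathit{add}(u))$ is the direct sum of a nilpotent map and an invertible map. Let $G(u)$ be the invertible matrix obtained by replacing the nilpotent summand by the identity. The nilpotent summand vanishes in all powers from the $k$th on, so
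\[
\mu(\mathit{add}(u))^{K+e}=G(u)^e\,\mu(\mathit{add}(u))^K\qquad\text{whenever }K+e\ge k.
\]
Put $B(u):=\mu(\mathit{add}(u))^K\mu(\mathit{sub}(u))^K$. For a sequence $U=(u_1,\dots,u_p)$, write $B(U):=B(u_1)\cdots B(u_p)$, and let $D_i(U)$ be the same product with $N(G(u_i))$ inserted in front of the $i$th factor. We have
\[
\mu(w(U,e))=G(u_1)^{e_1}B(u_1)\cdots G(u_p)^{e_p}B(u_p).
\]
By Lemma~\ref{lem:derivative}, if $\A$ is consistent with the probe on~$U$ with direction~$d$ and slope~$\rho$, then $\sum_id_i\,\alpha D_i(U)\gamma=\rho$.

We apply this to a batch. Define the column vectors $\psi(U):=B(U)\gamma$ for $U\in V^s$. Define the row vectors $y:=\alpha B(W)$ and $y_u:=\alpha D_l(W)$, where $l$ is the position of~$u$ in~$W$. If $\A$ is consistent with the batch, then (B1) and~(B2) give
\begin{align}
\sum_ud_u\cdot y_u\,\psi(U^0)&=\rho&&\text{for each equation of }\tau_1,\dots,\tau_r,\label{eq:B1}\\
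y_u\,\psi(U^i[j:=u])&=y\,D_j(U^i[j:=u])\,\gamma&&\text{for all $u$ in $W$ and }i\in[m].\label{eq:B2}
\end{align}
Equation~\eqref{eq:B1} says that the numbers $y_u\psi(U^0)$ pass the tests of the batch. This alone is no contradiction, because the vectors $y_u$ depend on those tests. We use~\eqref{eq:B2} to eliminate them in favour of the single vector~$y$.

\medskip\noindent\emph{Step 2: a $k$-parameter family of assignments.}
Call an unknown $u\in V$ \emph{good} if there are scalars $c_1(u),\dots,c_m(u)$ with
\[
\psi(U^0)=\sum_{i=1}^mc_i(u)\,\psi(U^i[j:=u]).
\]
For good~$u$, fix such scalars and define the column vector
\[
Y(u):=\sum_{i=1}^mc_i(u)\,D_j(U^i[j:=u])\,\gamma.
\]
For all other~$u$ put $Y(u):=0$. Call a test \emph{good} if all its unknowns are good. These definitions involve only $\A$, $U^0,\dots,U^m$ and~$j$, and not $\tau_1,\dots,\tau_r$.

Each row vector $\xi\in\Qbar^{\,k}$ defines an assignment $x^\xi$ by $x^\xi(u):=\xi\,Y(u)$. If $\A$ is consistent with the batch, then \eqref{eq:B2} gives $y_u\psi(U^0)=x^y(u)$ for every good~$u$ in~$W$. By~\eqref{eq:B1}, the assignment $x^y$ then passes every good test among $\tau_1,\dots,\tau_r$.

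\medskip\noindent\emph{Step 3: no member of the family passes.}
By Lemma~\ref{lem:span} and the choice of $s$ and~$m$, the expected $\nu$-measure of the set of unknowns that are not good is at most~$\theta$. By Markov's inequality, with probability at least $3/4$ this measure is at most~$4\theta$. Fix any $U^0,\dots,U^m$ and~$j$ for which this is so. By~\eqref{eq:nu}, a random test fails to be good with probability at most $4\theta v=\eta/2$. Proposition~\ref{prop:test}(b) now shows that, for every~$\xi$,
\begin{equation}\label{eq:progress}
\Pr[\text{a random test is good and $x^\xi$ fails it}]\ \ge\ \eta/2.
\end{equation}

Extend $\tau_1,\dots,\tau_r$ to an infinite sequence of independent random tests. Let $\Xi_l$ be the set of all~$\xi$ such that $x^\xi$ passes every good test among $\tau_1,\dots,\tau_l$. The tests are linear, so each $\Xi_l$ is empty or an affine subspace of~$\Qbar^{\,k}$. The chain $\Xi_0\supseteq\Xi_1\supseteq\cdots$ thus has at most $k+1$ strict steps. If $\Xi_l\ne\emptyset$, then applying~\eqref{eq:progress} to any one of its points shows that $\Xi_{l+1}\ne\Xi_l$ with conditional probability at least~$\eta/2$. The least~$l$ with $\Xi_l=\emptyset$ therefore has expectation at most $2(k+1)/\eta\le r/4$. So $\Xi_r=\emptyset$ with probability at least~$3/4$.

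By Step~2, consistency implies $y\in\Xi_r$. Hence $\A$ is inconsistent with the batch with probability at least $(3/4)^2>1/2$.
\end{proof}

It remains to deal with all automata simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Identify the $\Qbar$-MWAs of dimension~$k$ over~$\Sigma$ with the points of~$\Qbar^{\,p_0}$. Consistency with one labelled word of a batch is a polynomial equation of degree at most~$\Delta$ with rational coefficients.

Divide the batches into $p_0+1$ rounds of $h$ batches each. Let $X_l$ be the algebraic set of automata that are consistent with the first $l$ rounds, so that $X_0=\Qbar^{\,p_0}$. Condition on the first $l$ rounds, and choose one point in each irreducible component of~$X_l$. By~(F4) there are at most $\Delta^{p_0}$ such points. By Proposition~\ref{prop:one}, the probability that at least one of them belongs to~$X_{l+1}$ is at most
\[
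\Delta^{p_0}\,2^{-h}\le\frac1{4(p_0+1)}.
\]
If none does, then $X_{l+1}$ meets each component of~$X_l$ in a proper closed subset. In that case $X_{l+1}$ is empty or has smaller dimension than~$X_l$. Consequently $X_{p_0+1}=\emptyset$ with probability at least~$3/4$.

When $X_{p_0+1}=\emptyset$, Hilbert's Nullstellensatz shows that the consistency equations generate the unit ideal over~$\Q$. They then have no solution in any field of characteristic zero. Automata of dimension less than~$k$ are excluded too, since they can be padded with unused states.
\end{proof}

If the algorithm happens to give two different labels to one word, then $\varphi$ is unsatisfiable, by part~(a). In that case we let it output $\{(\oplus^i,0):0\le i<k\}\cup\{(\oplus^k,1)\}$ instead. For any automaton consistent with this sample, the matrix $(\alpha\mu(\oplus)^{i+j}\gamma)_{0\le i,j\le k}$ is nonsingular, so the dimension exceeds~$k$. We may thus assume that $\opt_\F(S)$ is always finite.

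\subsection{Consequences}

\begin{corollary}\label{cor:approx}
Let $\F$ be a field of characteristic zero, and assume that $\NP\ne\ZPP$.
\begin{enumerate}
\item[(a)] For no function $g:\mathbb N\to\mathbb N$ is there a polynomial-time algorithm that computes, given a sample~$S$, a number between $\opt_\F(S)$ and $g(\opt_\F(S))\cdot|S|^{1/25}$.
\item[(b)] For samples over a two-letter alphabet, the same holds for every polynomial~$g$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $g$ is nondecreasing. For~(a), apply Theorem~\ref{thm:main} with $k$ a sufficiently large polynomial in~$|\varphi|$, so that $g(2)\,|S|^{1/25}\le k$. Run the supposed algorithm on~$S$, and accept if its output is at most~$k$. Satisfiable formulas are always accepted, and unsatisfiable ones are rejected with probability at least~$3/4$. Hence $\NP\subseteq\mathrm{coRP}$, which implies $\NP=\ZPP$.

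For~(b), replace the letters of~$\Sigma$ by distinct binary strings of length $\lceil\log_2|\Sigma|\rceil$, obtaining a sample~$S'$. An automaton consistent with~$S'$ yields one of the same dimension consistent with~$S$. Conversely, $\A_a$ yields an automaton for~$S'$ of dimension at most~$4|\Sigma|$, which stores in its state the part of the current code string read so far. Since $|\Sigma|$ does not depend on~$k$, we can choose $k$ polynomial in~$|\varphi|$ with $g(4|\Sigma|)\,|S'|^{1/25}\le k$, and argue as before.
\end{proof}

In particular, under the same assumption, no polynomial-time algorithm constructs consistent automata whose dimension is within these bounds.

The hardness does not depend on the small automaton having negative weights. An MWA is \emph{probabilistic} if $\alpha$ and all rows of all $\mu(\sigma)$ are probability vectors, and the entries of~$\gamma$ lie in~$[0,1]$.

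\begin{corollary}
Theorem~\ref{thm:main} remains true if in~(a) the sample is required to be consistent with a probabilistic $\Q$-MWA of dimension~$3$.
\end{corollary}

\begin{proof}
We use the rescaling idea of Turakainen~\cite{Tur69}. Let $J$ be the $3\times3$ matrix with all entries~$1/3$. Fix $C\in\Q^{2\times3}$ of rank~$2$ with zero row sums, and put $C':=C^\top(CC^\top)^{-1}$. Then $CC'$ is the identity, $CJ=0$ and $JC'=0$. Transform $\A_a$ by
\[
\mu'(\sigma):=J+\kappa\,C'\mu(\sigma)C,\qquad
\alpha':=\tfrac13(1,1,1)+\kappa\,\alpha C,\qquad
\gamma':=\tfrac12(1,1,1)^\top+\kappa\,C'\gamma.
\]
The weights of~$\A_a$ have absolute value at most $q+2$. So there is an integer $1/\kappa=O(q)$, independent of~$a$, for which the new automaton is probabilistic. It assigns to a word~$w$ the weight $\frac12+\kappa^{|w|+2}\|\A_a\|(w)$.

Apply Theorem~\ref{thm:main} with $k+1$ in place of~$k$, and replace each pair $(w,\rho)$ by $(w,\frac12+\kappa^{|w|+2}\rho)$. An automaton of dimension~$k$ consistent with the new sample yields one of dimension $k+1$ consistent with the old sample, by subtracting the constant $\frac12$ and rescaling.
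\end{proof}

\section{Minimal Consistent Tree Automaton}

The \emph{minimal consistency problem} for $\F$-MTAs asks, given a sample of trees with rational labels and a number~$k$, whether there is a consistent $\F$-MTA of dimension at most~$k$. A symbol of rank~$r$ has $k^{r+1}$ weights, so a candidate automaton may be exponentially larger than the input. The complexity of the problem over~$\R$ was left open in~\cite{KMW17} for this reason. We avoid writing down the automaton by passing to Gram matrices, a device that \cite{KMW17} uses for a different purpose.

\begin{theorem}\label{thm:trees}
Let $\F$ be $\Q$ or~$\R$. The minimal consistency problem for $\F$-MTAs, with no bound on the alphabet rank, reduces in polynomial time to the existential theory of $(\F,+,\cdot,0,1)$. In particular, over~$\R$ it is in PSPACE.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the set of all subtrees of trees in the sample. We may assume that no tree has two labels. We may also assume that $k<|\mathcal T|$, since one state for each element of~$\mathcal T$ always suffices.

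Introduce variables for the entries of~$\gamma$ and of a row vector $y_t\in\F^k$ for each $t\in\mathcal T$. For a symbol~$\sigma$ of rank~$r$, define two matrices whose rows are indexed by the trees $t=\sigma(t_1,\dots,t_r)$ in~$\mathcal T$. Row~$t$ of~$A_\sigma$ is $y_{t_1}\otimes\dots\otimes y_{t_r}$, and row~$t$ of~$Y_\sigma$ is~$y_t$. By induction on trees, a consistent automaton of dimension~$k$ exists if and only if the variables can be chosen so that
\begin{enumerate}
\item[(i)] $y_t\gamma=\rho$ for each pair $(t,\rho)$ in the sample, and
\item[(ii)] for each~$\sigma$ there is a matrix $\mu(\sigma)$ with $A_\sigma\,\mu(\sigma)=Y_\sigma$.
\end{enumerate}
Over an ordered field, $A_\sigma$ and $A_\sigma A_\sigma^\top$ have the same column space. So (ii) holds if and only if for each $\sigma$ there is a matrix~$X_\sigma$ with $A_\sigma A_\sigma^\top X_\sigma=Y_\sigma$. The matrix $X_\sigma$ has at most $|\mathcal T|$ rows and $k$ columns. The entry of $A_\sigma A_\sigma^\top$ indexed by $\sigma(t_1,\dots,t_r)$ and $\sigma(t_1',\dots,t_r')$ is $\prod_{i=1}^r\bigl(y_{t_i}\,y_{t_i'}^\top\bigr)$, a term of polynomial length. This yields an existential sentence of polynomial size. The existential theory of the reals is in PSPACE~\cite{Can88}.
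\end{proof}

\section{Minimising the Number of Transitions}

The \emph{transition minimisation problem} asks, given a $\Q$-MWA and a number~$t$, whether there is an equivalent $\Q$-MWA with at most~$t$ transitions. The number of states is not restricted.

\begin{theorem}\label{thm:transitions}
Transition minimisation is polynomial-time interreducible with the existential theory of $(\Q,+,\cdot,0,1)$.
\end{theorem}

The main theorem of the preprint~\cite{OpenAI26} states that no algorithm decides whether a given multivariate polynomial with integer coefficients has a rational zero. Combined with Theorem~\ref{thm:transitions}, it shows that transition minimisation is undecidable. None of our proofs depends on~\cite{OpenAI26}. We prove the two reductions separately.

\subsection{Lower Bound}

We first pass to bilinear equations. The use of a Pell equation to exclude solutions at infinity is classical; see~\cite[Chapter~7]{Mat93}.

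\begin{lemma}\label{lem:bilinear}
From an existential sentence one can compute in polynomial time matrices $G_0,\dots,G_L\in\Q^{n\times n}$ with the following property. The sentence is true in~$\Q$ if and only if there are nonzero row vectors $x,y\in\Q^n$ with $xG_ly^\top=0$ for all~$l$.
\end{lemma}

\begin{proof}
By introducing auxiliary variables we may assume that the sentence asserts the solvability of a system of equations of degree at most two in variables $x_1,\dots,x_m$. Homogenise each equation to degree two with a new variable~$x_0$. Using six more variables, add the equations
\[
b^2-2c^2=x_0^2,\qquad x_1^2+\dots+x_m^2+w_1^2+w_2^2+w_3^2+w_4^2=b^2.
\]
In a rational solution with $x_0=0$ we have $b=c=0$, and then all variables vanish. So a nonzero solution yields a solution of the original system. Conversely, a solution of the original system extends to one with $x_0=1$. Indeed, $b^2-2c^2=1$ has solutions with $b$ arbitrarily large, and every nonnegative rational is a sum of four rational squares.

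Write each homogeneous equation as $xGx^\top=0$, where $x$ is the vector of all $n$ variables. Take these matrices~$G$ together with the matrices of all the bilinear forms $x_iy_j-x_jy_i$. The latter vanish on nonzero $x,y$ exactly when $x$ and~$y$ are proportional.
\end{proof}

Given such matrices, put
\[
N:=(L+5)n^2+1,\qquad R:=(N+5)n^2,\qquad t:=2Rn+N(n^2-1)+5n^2.
\]
Let $T_0$ be the $n\times n$ identity matrix, and let $T_h:=\sum_{l=0}^Lh^lG_l$ for $h\in[N]$. We use letters $a_i,e_i$ for $i\in[n]$, letters $b_p,d_p$ for $p\in[R]$, and letters $c_0,\dots,c_N$. Define a function~$f$ by
\[
f(a_i\,b_p\,c_h\,d_{p'}\,e_j):=(T_h)_{i,j},
\]
and let $f$ vanish on all other words.

For invertible $P,Q\in\Q^{n\times n}$, the function~$f$ is computed by an automaton $\A_{P,Q}$ with six layers of $1,n,n,n,n,1$ states. Between consecutive layers, $a_i$ acts as the $i$th row of~$P^{-1}$, each $b_p$ as the identity, $c_h$ as $PT_hQ$, each $d_p$ as the identity, and $e_j$ as the $j$th column of~$Q^{-1}$. The reduction outputs~$t$ and the automaton $\A_{P,Q}$ with $P=Q=T_0$.

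\begin{proposition}
The function~$f$ is computed by a $\Q$-MWA with at most $t$ transitions if and only if there are nonzero $x,y\in\Q^n$ with $xG_ly^\top=0$ for all~$l$.
\end{proposition}

\begin{proof}
Given such $x$ and~$y$, choose an invertible~$P$ with first row~$x$ and an invertible~$Q$ with first column~$y^\top$. Then $(PT_hQ)_{1,1}=0$ for all $h\in[N]$. So $\A_{P,Q}$ has at most $2Rn+N(n^2-1)+3n^2\le t-2$ transitions.

Conversely, let $(k,\Sigma,\mu,\alpha,\gamma)$ compute~$f$ with at most $t$ transitions. The identity matrix~$T_0$ factors through each $\mu(b_p)$ and each~$\mu(d_p)$. So each of these $2R$ matrices has rank at least~$n$, and hence at least $n$ nonzero entries. As $t<2Rn+R$, some $\mu(b_p)$ and some $\mu(d_{p'})$ have exactly $n$ nonzero entries. Since their rank is~$n$, the set $J$ of nonzero columns of $\mu(b_p)$ and the set $J'$ of nonzero rows of $\mu(d_{p'})$ both have exactly $n$ elements.

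Let $X$ be the $n\times n$ matrix whose $i$th row is $\alpha\mu(a_ib_p)$ restricted to~$J$. Let $Y$ be the $n\times n$ matrix whose $j$th column is $\mu(d_{p'}e_j)\gamma$ restricted to~$J'$. Then
\[
T_h=X\,\mu(c_h)_{J,J'}\,Y\qquad\text{for }h=0,\dots,N.
\]
The case $h=0$ shows that $X$ and~$Y$ are invertible. So for $h\in[N]$, each entry of $\mu(c_h)_{J,J'}$ has the form $\sum_lh^l\,xG_ly^\top$, where $x$ is a row of~$X^{-1}$ and $y^\top$ is a column of~$Y^{-1}$.

If the bilinear equations had no solution in nonzero vectors, each of these $n^2$ entries would be a nonzero polynomial in~$h$ of degree at most~$L$. The automaton would then have at least $2Rn+n^2(N-L)=t+1$ transitions, a contradiction.
\end{proof}

The automaton $\A_{P,Q}$ has one nonzero initial weight and one nonzero final weight. The proposition therefore remains true if such weights are counted as transitions, as initial weights are when words are viewed as trees.

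\subsection{Upper Bound}

Let $\A$ and~$t$ be given. We may assume that $t$ is less than the number of transitions of~$\A$. In an automaton with at most $t$ transitions, the states not incident with any transition affect only the weight of~$\varepsilon$, and can be replaced by a single state. So it suffices to consider automata~$\A'$ of dimension $2t+1$.

Introduce a variable for each weight of~$\A'$. For each entry~$x$ of a transition matrix, add a variable~$\chi_x$ with $\chi_x^2=\chi_x$ and $(1-\chi_x)x=0$, and require $\sum_x\chi_x=t$. This expresses the bound on the number of transitions.

Let $(k,\Sigma,\mu,\alpha,\gamma)$ be the block-diagonal automaton that computes $\|\A\|-\|\A'\|$. It computes the zero function if and only if some subspace contains~$\alpha$, is invariant under every~$\mu(\sigma)$, and is annihilated by~$\gamma$. Equivalently, there are $k\times k$ matrices $F$ and $M_\sigma$, for $\sigma\in\Sigma$, and a row vector~$\beta$ such that
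\[
\alpha=\beta F,\qquad F\mu(\sigma)=M_\sigma F\quad(\sigma\in\Sigma),\qquad F\gamma=0.
\]
Together these conditions form an existential sentence of polynomial size. This finishes the proof of Theorem~\ref{thm:transitions}.

\section{Conclusions and Future Work}

The states of a given multiplicity automaton are easy to minimise, but we have seen that two nearby problems behave very differently. If the automaton is replaced by a finite sample, then an optimum of two cannot be told apart efficiently from an optimum that is polynomial in the sample size, unless $\NP=\ZPP$. If transitions are counted instead of states, then minimisation over~$\Q$ is as hard as solving polynomial equations over~$\Q$.

Theorem~\ref{thm:main} has several limitations. The reduction is randomised, and we do not know how to derandomise it. We have not tried to optimise the exponent $1/25$, and the true threshold of approximability is open. Lemma~\ref{lem:derivative} needs characteristic zero, so finite fields call for a different argument. The proof also relies on exact consistency, and says nothing about automata that fit the sample up to a small error.

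Finally, the words in our samples are longer than the dimension that they rule out. For this reason the theorem does not exclude PAC learning with hypotheses whose dimension is an arbitrary polynomial in the word length. It would be interesting to base the hardness of that learning problem on $\NP\ne\mathrm{RP}$, as was done for deterministic finite automata in~\cite{CLN14}.

\end{document}
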